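\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathbb{F}}

\title[Non-linear $p$-group actions by averaging]
{Non-linear $p$-Group Actions with Polynomial Invariant Rings: a Short Proof by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A50, 13B05, 20C20}

\begin{document}

\begin{abstract}
Let $G$ be a group of order $p^n$, let $k$ be a field of characteristic $p$, and let $D_k$ be the dehomogenized symmetric algebra of the regular representation. Fleischmann and Woodcock proved that $D_k$ has a trace-surjective retract $U$, a polynomial ring in $n$ variables with triangular $G$-action, such that $U^G$ is polynomial. They also proved that $D_k^G$ is polynomial, and that every trace-surjective $G$-algebra arises from $U$ by base change. We obtain these three theorems from one elementary induction. The variables of $D_k$ are ordered along a flag that is stable under both left and right multiplication, and each in turn is replaced by a weighted average of its conjugates. Exactly $n$ of the new variables generate $U$, and the others are invariant.
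\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By a theorem of Serre, a finite linear group with polynomial ring of invariants is generated by pseudo-reflections. Fleischmann and Woodcock \cite{FW1} showed that for $p$-groups in characteristic $p$ no restriction on the group remains once non-linear actions are allowed. The purpose of this paper is to give a short and self-contained proof of their results.

Let $k$ be a field of characteristic $p>0$ and $G$ a group of order $p^n$. A \emph{$G$-algebra} is a commutative $k$-algebra $A$ with a right action of $G$ by $k$-algebra automorphisms. It is \emph{trace-surjective} if the map $\tr\colon A\to A^G$, $a\mapsto\sum_{g\in G}ag$, is onto. Since this map is $A^G$-linear, an equivalent condition is that $A$ contains an element of trace $1$. The basic example is the \emph{dehomogenized symmetric algebra}
$$D_k:=k[X_g\mid g\in G]\Big/\Big(\sum_{g\in G}X_g-1\Big),\qquad x_gh=x_{gh},$$
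where $x_g$ is the class of $X_g$. It is a polynomial ring in the $p^n-1$ variables $x_g$ with $g\ne1$.

The first statement below is the main theorem of \cite{FW1}, and the next two are its companions there. They carry the same numbers in \cite{FW1}, where the variables are listed in the opposite order.

\begin{thm}\label{main}
There is a $G$-subalgebra $U\le D_k$ with the following properties.
\begin{enumerate}
\item $U$ is trace-surjective, it is a polynomial ring $k[y_1,\dots,y_n]$ of Krull dimension $n$, and $D_k=U\oplus I$ for a $G$-stable ideal $I$ of $D_k$.
\item The action is triangular: $y_ig-y_i\in k[y_1,\dots,y_{i-1}]$ for all $i$ and all $g\in G$.
\item $U^G=k[\sigma_1,\dots,\sigma_n]$ is a polynomial ring of Krull dimension $n$, with explicitly computable generators
$$\sigma_i=y_i-y_i^p+\gamma_i(y_1,\dots,y_{i-1}).$$
\end{enumerate}
\end{thm}

\begin{thm}[Structure theorem]\label{structure}
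Let $A$ be a trace-surjective $G$-algebra and $R=A^G$. Then there are $r_1,\dots,r_n\in R$ and an isomorphism of $G$-algebras over $R$,
$$A\cong R[Y_1,\dots,Y_n]\big/\big(\sigma_1(\underline Y)-r_1,\dots,\sigma_n(\underline Y)-r_n\big),$$
where $G$ acts on the $Y_i$ as it does on the $y_i$.
\end{thm}

\begin{thm}\label{Dinv}
$D_k^G$ is a polynomial ring of Krull dimension $p^n-1$.
\end{thm}

The proofs in \cite{FW1} use three inductions over central quotients of $G$. The first builds an endomorphism of $D_k$ whose $p$-th iterate is shown to be idempotent with image $U$. The second determines $U^G$ by a cohomological argument and a comparison of ranks. The third eliminates redundant generators of $D_k^G$ by trace computations. They rest on a structure theory of trace-surjective algebras as $kG$-modules, and $p=2$ needs separate formulae. The later papers \cite{FW2,FW3} quote the theorems from \cite{FW1}.

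Here we construct all the variables of $D_k$ in one pass, so that
\begin{equation}\label{split}
D_k=U[t_1,\dots,t_{p^n-1-n}]\quad\text{with invariant variables }t_j.
\end{equation}
The retraction is then $t_j\mapsto0$, and $D_k^G=U^G[t_1,\dots,t_{p^n-1-n}]$. Two observations make this possible. First, if the variables are ordered along a \emph{two-sided} flag of the regular module, then a group element fixing the earlier variables moves the next one only by a constant in $\F_p$. Second, one averaging formula then produces all of the $y_i$, $t_j$ and $\sigma_i$. The argument is the same for every prime. The only representation theory it uses is that a $p$-group acts unitriangularly on a finite-dimensional $\F_p$-space.

Several of the ingredients have a history. The averaging formula is the usual proof of the additive form of Hilbert's Theorem~90. Its combination with Artin--Schreier steps is in the spirit of the rationality theorems of Kuniyoshi \cite{K1,K2} and Gasch\"utz \cite{Ga}. Indeed, for cyclic $G$ the paper \cite{K1} has an analogue of \eqref{split} for rational function fields. Saltman \cite{Sa} constructed generic Galois $G$-extensions of polynomial rings as Artin--Schreier towers, which is close to Theorems \ref{main}(ii),(iii) and \ref{structure}. From \cite{FW1} we take the shape of $\sigma_i$ and the element $-ay^{p-1}$ of trace one in Section~\ref{variables}. A splitting of the form \eqref{split} is stated, for algebraically closed $k$, in \cite[Theorem~0.2]{FW2}, where the results of \cite{FW1} are an input. The trivialization of a triangular action over a trace-surjective algebra appears in \cite[Theorem~0.7]{FW2}. Thus the contribution of this paper is the direct proof, which uses none of these results.

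Section~\ref{basic} contains three elementary lemmas and Section~\ref{variables} the induction. The theorems are deduced in Section~\ref{proofs}, and Section~\ref{concl} describes the geometry behind the argument.

\section{Three basic observations}\label{basic}

\noindent{\bf Notation.} Let $H\unlhd G$ and let $\mathcal R$ be a set of coset representatives. For an $H$-invariant element $b$ of a $G$-algebra we write $\tr_H^G(b):=\sum_{r\in\mathcal R}br$. This is independent of $\mathcal R$, and relative traces are transitive along chains of subgroups. We put $N:=p^n-1$.

We begin with the choice of variables.

\begin{lemma}\label{flag}
There are algebraically independent generators $z_1,\dots,z_N$ of $D_k$ such that, with $A_\ell:=k[z_1,\dots,z_\ell]$ and $A_0:=k$,
\begin{enumerate}
\item $z_\ell g-z_\ell\in A_{\ell-1}$ for all $g\in G$;
\item $z_\ell h-z_\ell\in\F_p$ for all $h\in G$ that act trivially on $A_{\ell-1}$.
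\end{enumerate}
\end{lemma}

\begin{proof}
The subspace $V:=\bigoplus_{g\in G}\F_px_g$ of $D_k$ also carries the left action $gx_h:=x_{gh}$, which commutes with the right action. The left-invariant vectors are the multiples of $\sum_g x_g=1$. As $G\times G$ is a $p$-group, it acts unitriangularly on $V/\F_p$. So $V$ has a basis $1,z_1,\dots,z_N$ in which both $gz_\ell-z_\ell$ and $z_\ell g-z_\ell$ lie in the span of $1,z_1,\dots,z_{\ell-1}$, for all $g\in G$. The $N$ elements $z_\ell$ generate $D_k$, so they are algebraically independent, and (i) holds.

Let $h$ act trivially on $A_{\ell-1}$ and put $c:=z_\ell h-z_\ell\in V$. For every $g\in G$,
$$gc-c=(gz_\ell-z_\ell)h-(gz_\ell-z_\ell)=0.$$
Hence $c$ is left-invariant, that is, $c\in\F_p$.
\end{proof}

The second lemma is the averaging formula.

\begin{lemma}\label{average}
Let $A\le B$ be $G$-algebras, $H\unlhd G$, and $a\in A^H$ with $\tr_H^G(a)=1$. Suppose that $b\in B$ satisfies $bg-b\in A$ for all $g\in G$, and $\chi(h):=bh-b\in\F_p$ for all $h\in H$. Put
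$$b^*:=\sum_{r\in\mathcal R}(ab)r.$$
Then $b^*\in b+A$, and each $b^*g-b^*$ with $g\in G$ is an $\F_p$-linear combination of the elements $ar$, $r\in\mathcal R$. If $\chi=0$, then $b^*$ is $G$-invariant.
\end{lemma}

\begin{proof}
Since $\sum_r ar=1$, we have $b^*-b=\sum_r(ar)(br-b)\in A$. Given $g\in G$, write $rg=h_rr'$ with $h_r\in H$ and $r'\in\mathcal R$. Then $r\mapsto r'$ permutes $\mathcal R$, and $(ab)h_r=ab+\chi(h_r)a$. Therefore
$$b^*g-b^*=\sum_{r\in\mathcal R}\chi(h_r)\cdot ar'.\qedhere$$
\end{proof}

The third lemma is the standard description of an Artin--Schreier extension.

\begin{lemma}\label{AS}
Let $g$ be an automorphism of a commutative $k$-algebra $B$ with $g^p=1$, and let $y\in B$ satisfy $yg=y+1$. Then:
\begin{enumerate}
\item $B$ is a free $B^g$-module with basis $1,y,\dots,y^{p-1}$;
\item $\sum_{j=0}^{p-1}(y^{p-1})g^j=-1$;
\item if $B=C[y]$ for a subalgebra $C\le B^g$, then $B^g=C[y-y^p]$.
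\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\Delta:=g-1$ is $B^g$-linear, with $\Delta^p=0$ and $(y^j)\Delta^j=j!$. For $0\le j<p$ the map $\Delta^j\colon\ker\Delta^{j+1}\to B^g$ has kernel $\ker\Delta^j$, and it sends $y^j$ to the unit $j!$. So $\ker\Delta^{j+1}=\ker\Delta^j\oplus B^gy^j$, with the last summand free on $y^j$. This gives (i). Part (ii) follows from $\sum_{j=0}^{p-1}g^j=\Delta^{p-1}$ and $(p-1)!=-1$. In (iii), the subring $C[y-y^p]$ lies in $B^g$, and $1,y,\dots,y^{p-1}$ span $B$ over it. By (i) it equals $B^g$.
\end{proof}

\section{Adapted variables}\label{variables}

\begin{df}\label{adapted}
Let $A$ be a $G$-algebra that is a polynomial ring in the variables $y_1,\dots,y_s,t_1,\dots,t_m$. Put $U_i:=k[y_1,\dots,y_i]$ and let $G_i\le G$ be the subgroup fixing $U_i$ pointwise, so that $U_0=k$ and $G_0=G$. We call the variables \emph{adapted} if the following hold, where $1\le i\le s$:
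\begin{itemize}
\item[(a)] every $t_j$ is invariant, and $y_ig-y_i\in U_{i-1}$ for all $g\in G$;
\item[(b)] $[G_{i-1}:G_i]=p$, and $y_ig_i=y_i+1$ for some $g_i\in G_{i-1}$;
\item[(c)] $\tr_{G_s}^G(a)=1$ for some $a\in U_s$;
\item[(d)] $U_s^G=k[\sigma_1,\dots,\sigma_s]$ with $\sigma_i\in y_i-y_i^p+U_{i-1}$.
\end{itemize}
\end{df}

By (a), each $U_i$ is $G$-stable, so $G_i\unlhd G$. Moreover $G_s$ is the kernel of the action on the whole of $A$.

\begin{thm}\label{key}
$D_k$ has adapted variables with $s=n$.
\end{thm}

\begin{proof}
We show by induction on $\ell$ that the algebra $A_\ell$ of Lemma~\ref{flag} has adapted variables. For $\ell=0$ take $s=m=0$ and $a=1$.

Suppose that $A:=A_{\ell-1}$ has adapted variables. Put $U:=U_s$ and $H:=G_s$, and let $a\in U$ be as in (c). Since $H$ acts trivially on $A$, Lemma~\ref{flag} allows us to apply Lemma~\ref{average} to $b=z_\ell$. The element $y:=z_\ell^*$ lies in $z_\ell+A$, so $A_\ell=A[y]$ is a polynomial ring over $A$, and
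$$yg-y\in U\quad(g\in G),\qquad yh=y+\chi(h)\quad(h\in H).$$
Here $\chi(h)=z_\ell h-z_\ell$, and $\chi\colon H\to\F_p$ is a homomorphism.

If $\chi=0$, then $y$ is invariant, and we adjoin it as $t_{m+1}$.

If $\chi\ne0$, we adjoin $y$ as $y_{s+1}$. Then (a) holds. The group $G_{s+1}=\ker\chi$ has index $p$ in $H$, and any $g_{s+1}\in H$ with $\chi(g_{s+1})=1$ gives (b). Lemma~\ref{AS}, applied to $g_{s+1}$ acting on $U[y]$, yields
$$\tr_{G_{s+1}}^H(-y^{p-1})=1\qquad\text{and}\qquad U[y]^H=U[y-y^p].$$
The first equation gives $\tr_{G_{s+1}}^G(-ay^{p-1})=\tr_H^G(a)=1$, which is (c).

For (d), note that $b:=y-y^p$ is $H$-invariant and that
$$bg-b=(yg-y)-(yg-y)^p\in U\qquad(g\in G).$$
Lemma~\ref{average}, now for $U\le U[y]$, gives a $G$-invariant $\sigma_{s+1}:=b^*\in b+U$. Thus $U[y]^H=U[\sigma_{s+1}]$. This is a polynomial ring over $U$, since $\sigma_{s+1}$ is monic of degree $p$ in $y$ up to sign. Comparing coefficients, we get
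$$U[y]^G=U[\sigma_{s+1}]^G=U^G[\sigma_{s+1}],$$
which is (d) and completes the induction.

Finally, $G$ acts faithfully on $A_N=D_k$. So at the last stage $G_s=1$, and (b) gives $p^s=|G|$.
\end{proof}

\begin{rem}\label{explicit}
The construction is explicit and takes place over $\F_p$. After $s$ of the $y_i$ have been found, the weight is $a=(-1)^s(y_1\cdots y_s)^{p-1}$. The next variable is $\sum_r(az_\ell)r$, where $r$ runs over coset representatives of $G_s$. If this variable is $y_{s+1}$, then
$$\sigma_{s+1}=\tr_{G_s}^G\big(a\,(y_{s+1}-y_{s+1}^p)\big).$$
\end{rem}

\begin{ex}
Let $p=2$ and $G=\langle g\rangle\cong C_4$. Take $z_3=x_1$, $z_2=x_1+x_g$ and $z_1=x_1+x_{g^2}$, so that $z_\ell g=z_\ell+z_{\ell-1}$ with $z_0=1$. With the representatives $\{1\}$, $\{1,g\}$ and $G$ in the three steps, we obtain
$$y_1=z_1,\qquad y_2=z_2+z_1^2+z_1,\qquad t_1=z_3+z_1z_2+z_1^3+z_1^2+1.$$
The action is $y_1g=y_1+1$, $y_2g=y_2+y_1$, $t_1g=t_1$. The invariants of $U$ are generated by $\sigma_1=y_1+y_1^2$ and $\sigma_2=y_2+y_2^2+y_1+y_1^3$.
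\end{ex}

\section{Invariant rings and the structure theorem}\label{proofs}

Fix adapted variables $y_1,\dots,y_n,t_1,\dots,t_m$ of $D_k$, so $m=N-n$, and put $U:=U_n$.

\begin{proof}[Proof of Theorems \ref{main} and \ref{Dinv}]
Since $G_n=1$, condition (c) says that $U$ is trace-surjective. By (a), the action on $U$ is triangular and the ideal $I:=(t_1,\dots,t_m)$ is $G$-stable. Clearly $D_k=U\oplus I$. By (d) we have $U^G=k[\sigma_1,\dots,\sigma_n]$. The $\sigma_i$ are algebraically independent, because $\sigma_i$ lies in $U_i$ and has positive degree in $y_i$. They are computed in Remark~\ref{explicit}. Finally, comparing coefficients of monomials in the $t_j$ gives
$$D_k^G=U^G[t_1,\dots,t_m]=k[\sigma_1,\dots,\sigma_n,t_1,\dots,t_m],$$
a polynomial ring in $N$ variables.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Choose $w\in A$ of trace $1$. Then $x_g\mapsto wg$ defines an equivariant homomorphism $\phi\colon D_k\to A$. Put $u_i:=\phi(y_i)$ and $r_i:=\phi(\sigma_i)\in R$. The assignment $Y_i\mapsto u_i$ defines an equivariant homomorphism of $R$-algebras
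$$\psi\colon\ A':=R[\underline Y]\big/\big(\sigma_i(\underline Y)-r_i\mid 1\le i\le n\big)\longrightarrow A.$$
Up to sign, the $i$-th relation is monic of degree $p$ in $Y_i$ over $R[Y_1,\dots,Y_{i-1}]$. So the monomials $Y_1^{e_1}\cdots Y_n^{e_n}$ with $0\le e_i<p$ form an $R$-basis of $A'$.

On the other side, consider the tower
$$R=A^{G_0}\le A^{G_1}\le\dots\le A^{G_n}=A.$$
By (b), the element $g_i$ generates $G_{i-1}/G_i\cong C_p$. Hence it acts on $A^{G_i}$ with trivial $p$-th power and with fixed ring $A^{G_{i-1}}$. Also $u_i\in A^{G_i}$ and $u_ig_i=u_i+1$. By Lemma~\ref{AS}(i), $A^{G_i}$ is free over $A^{G_{i-1}}$ with basis $1,u_i,\dots,u_i^{p-1}$. So the monomials $u_1^{e_1}\cdots u_n^{e_n}$ with $0\le e_i<p$ form an $R$-basis of $A$. Thus $\psi$ maps a basis to a basis and is an isomorphism.
\end{proof}

\begin{rem}
Conversely, let $R$ be any commutative $k$-algebra and let $r_1,\dots,r_n\in R$ be arbitrary. The algebra $A'$ above contains $R$, and the image of $U$ in $A'$ contains an element of trace $1$. So $A'$ is trace-surjective. The trace is $R$-linear and sends the image of $U$ into $k[r_1,\dots,r_n]\le R$. Hence $(A')^G=\tr(A')=R$.
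\end{rem}

\section{Concluding remarks}\label{concl}

Geometrically, $\operatorname{Spec}D_k$ is the split unipotent group of units of augmentation $1$ in the group algebra, and $G$ acts on it by translations. The use of unit groups of group algebras to describe Galois coverings goes back to Serre \cite[Chapter~VI]{Se}. The two-sided flag of Lemma~\ref{flag} corresponds to a central series of this unipotent group. Part (ii) of that lemma expresses the fact that each step of the series is central.

From this viewpoint, Theorem~\ref{Dinv} is also a case of a theorem of Rosenlicht \cite{Ro}, by which a homogeneous variety under a split unipotent group is an affine space. Brion \cite{Br} gives a modern proof. That theorem describes the quotient, but does not by itself supply the retract $U$. The proof of Theorem~\ref{key} follows the same kind of series while keeping track of the action. Of the $p^n-1$ steps, the $n$ at which the kernel of the $G$-action shrinks contribute the variables of $U$, and each of the others contributes an invariant variable.

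\end{document}
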